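\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\tH}{\widetilde H_1}
\newcommand{\bH}{\bar H_1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{On a short proof of the formulas for passage through\\ a resonance in quasi-linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linear oscillator under a Hamiltonian perturbation of size $\eps$ when its frequency drifts through zero at a rate of order $\eps$. Neishtadt and Su (2012) found the resulting changes of the action and of the phase up to $O(\eps^{3/2})$, and so proved a conjecture of Bosley (1996). Their proof takes four steps of perturbation theory and tracks many cancellations. We give a short proof under the same assumptions. The motions before and after the resonance are written as one system with a parameter $\mu=\pm\sqrt\eps$. One regular correction of the variables and one integration by parts expand the solution up to $O(\mu^3)$, and the term in $\mu^2$ drops out when the two sides are compared. The same expansion corrects a sign in the formula for the phase at the resonance.
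\end{abstract}

\section{Introduction}

The standard model for an isolated resonance in a quasi-linear Hamiltonian system (see \cite{KC}) is given by
\begin{equation}\label{Ham}
H(I,\ph,\tau)=\omega(\tau)I+\eps H_1(I,\ph,\tau),\qquad \tau=\eps t,\quad 0<\eps\ll1 .
\end{equation}
As functions of the slow time $\tau$, the action $I$ and the angle $\ph$ satisfy
\begin{equation}\label{motion}
\frac{\dif I}{\dif\tau}=-\p_\ph H_1,\qquad \frac{\dif\ph}{\dif\tau}=\frac{\omega(\tau)}\eps+\p_IH_1 .
\end{equation}
The resonance is a simple zero $\tau_*$ of the frequency $\omega$.

Away from $\tau_*$ the action only oscillates, by $O(\eps)$. Across $\tau_*$ it jumps by an amount of order $\sqrt\eps$. The classical formula \cite{Ch,KC} gives this jump as a Fresnel-type integral, with an error $O(\eps)$. Bosley \cite{B} proposed to evaluate the integral at the value that the action takes at the resonance. His computations led him to conjecture that the jump of the improved adiabatic invariant is then given with an error $O(\eps^{3/2})$.

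Neishtadt and Su \cite{NS} proved the conjecture and found a formula of the same accuracy for the phase. They carry out four steps of adiabatic perturbation theory, both for (\ref{Ham}) and for an auxiliary system. These transformations are singular at $\tau_*$, so the time interval is divided into three zones. The contributions of the zones and of their boundaries are then matched term by term, with the help of thirteen lemmas. We know of no other proof.

The work closest to ours in method is that of Chartier, Lemou, M\'ehats and Vilmart \cite{CLMV} on general oscillatory systems with a vanishing frequency. They replace the singular correction of the averaging method by the tail of a Fresnel-type integral. For a simple zero they obtain an expansion with a term $\eps\ln\eps$ and a remainder $O(\eps)$ \cite[Proposition 2.5]{CLMV}. We use the same correction, and our Lemma \ref{tail}(a) is essentially their Lemma 2.1. A second tail integral serves to bound the remainder in the proof of their Lemma 2.3. They also note that an analytic frequency can be normalized by a change of time.

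The formulas of \cite{NS} require control of the term of order $\eps$, which \cite{CLMV} leaves in the remainder. We get this control from two observations. First, the second tail integral decays at an integrable rate. Its value at the resonance therefore gives the missing coefficient, and the rest is $O(\eps^{3/2})$. Second, once the frequency is linear, the two sides of the resonance differ only by the sign of $\sqrt\eps$. The coefficient is thus the same on both sides, and there is no need to compute it. The proof uses no generating functions, no auxiliary system and no matching, and it does not rely on results of the cited papers.

\section{Main theorems}

Our assumptions are those of \cite{NS}. The functions $\omega$ and $H_1$ are of class $C^4$ on $D_I\times\R\times D_\tau$, where $D_I$, $D_\tau$ are open intervals, and $H_1$ has period $2\pi$ in $\ph$. The only zero of $\omega$ is $\tau_*$, and $\omega'_*=\omega'(\tau_*)\ne0$.

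Fix $\tau_-<\tau_*<\tau_+$ in $D_\tau$ and a compact subset of $D_I$. Take a solution of (\ref{motion}) whose action lies in this subset at some moment of $[\tau_-,\tau_+]$. We will see that for small $\eps$ it is defined on all of $[\tau_-,\tau_+]$. All estimates are uniform over such solutions. The values of the solution at $\tau_\pm$ and $\tau_*$ are denoted by $(I_\pm,\ph_\pm)$ and $(I_*,\ph_*)$.

We write $\langle f\rangle$ for the mean of $f$ over $\ph$. If $\langle f\rangle=0$, then $\hat f$ is the primitive of $f$ in $\ph$ that has zero mean. Put
\begin{gather*}
\bH=\langle H_1\rangle,\qquad \tH=H_1-\bH,\qquad Q(I,\tau)=\langle\tH^2\rangle,\qquad \RR_2=-\frac{\p_IQ}{2\omega},\\
u_1=\frac{\tH}{\omega},\qquad v_1=-\frac{\widehat{\p_I\tH}}{\omega},\\
J_\pm=I_\pm+\eps u_1(I_\pm,\ph_\pm,\tau_\pm),\qquad \psi_\pm=\ph_\pm+\eps v_1(I_\pm,\ph_\pm,\tau_\pm),\\
A(I,\ph)=\int\limits_{-\infty}^{+\infty}\p_\ph H_1\big(I,\ph+\tfrac{\omega'_*}2\theta^2,\tau_*\big)\,\dif\theta,\qquad
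B(I,\ph)=\int\limits_{-\infty}^{+\infty}\p_I\tH\big(I,\ph+\tfrac{\omega'_*}2\theta^2,\tau_*\big)\,\dif\theta,
\end{gather*}
and $A_*=A(I_*,\ph_*)$, $B_*=B(I_*,\ph_*)$.

\begin{thm}[Neishtadt and Su]\label{thm1}
\begin{align}
J_+={}&J_--\sqrt\eps\,A_*+O(\eps^{3/2}),\label{action1}\\
\psi_+={}&\psi_-+\frac1\eps\int\limits_{\tau_-}^{\tau_+}\omega(\tau)\,\dif\tau+\int\limits_{\tau_-}^{\tau_*}\p_I\bH(J_-,\tau)\,\dif\tau+\int\limits_{\tau_*}^{\tau_+}\p_I\bH(J_+,\tau)\,\dif\tau+\sqrt\eps\,B_*\nonumber\\
&+\eps\;{\rm p.v.}\!\int\limits_{\tau_-}^{\tau_+}\p_I\RR_2(I_*,\tau)\,\dif\tau-\frac{\eps^{3/2}\ln\eps}{4\omega'_*}\,\p_I^3Q(I_*,\tau_*)\,A_*+O(\eps^{3/2}).\label{angle1}
\end{align}
\end{thm}

\begin{thm}[Neishtadt and Su, with one sign corrected]\label{thm2}
\begin{align}
I_*={}&I_\pm\pm\tfrac12\sqrt\eps\,A_*+O(\eps),\label{action2}\\
\ph_*={}&\ph_\pm+\frac1\eps\int\limits_{\tau_\pm}^{\tau_*}\omega(\tau)\,\dif\tau+\int\limits_{\tau_\pm}^{\tau_*}\p_I\bH(J_\pm,\tau)\,\dif\tau\mp\tfrac12\sqrt\eps\,B_*
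-\frac{\eps\ln\eps}{4\omega'_*}\,\p_I^2Q(I_*,\tau_*)+O(\eps).\label{angle2}
\end{align}
\end{thm}

These are Theorems 2.1 and 2.2 of the arXiv text of \cite{NS}, with two corrections.
\begin{itemize}
\item In Section 2 of \cite{NS} the function $\RR_2$ is printed with $\p_I^2Q$ in place of $\p_IQ$. This is a misprint: the proof and the example there use the same $\RR_2$ as we do.
\item In \cite{NS} the logarithmic term of (\ref{angle2}) has a plus sign. The proof below gives a minus; see also Section \ref{ver}. Theorem \ref{thm1} is not affected.
\end{itemize}

As in \cite{NS}, the two theorems determine $I_+$, $\ph_+$ from $I_-$, $\ph_-$ up to $O(\eps^{3/2})$. Define in turn
\begin{gather*}
\ph^0(\tau)=\ph_-+\int_{\tau_-}^\tau\Big(\frac{\omega(\tau_1)}\eps+\p_I\bH(I_-,\tau_1)\Big)\dif\tau_1,\\
\check\ph_*=\ph^0(\tau_*)+\tfrac12\sqrt\eps\,B\big(I_-,\ph^0(\tau_*)\big)-\frac{\eps\ln\eps}{4\omega'_*}\,\p_I^2Q(I_-,\tau_*),\\
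\check I_*=I_--\tfrac12\sqrt\eps\,A(I_-,\check\ph_*),\qquad \check J_+=J_--\sqrt\eps\,A(\check I_*,\check\ph_*).
\end{gather*}

\begin{cor}\label{cor1}
Formulas (\ref{action1}) and (\ref{angle1}) remain true if $(I_*,\ph_*)$ is replaced by $(\check I_*,\check\ph_*)$, the value $J_+$ under the integral by $\check J_+$, and the arguments $(I_+,\ph_+)$ of $u_1$, $v_1$ by $(I_-,\ph^0(\tau_+))$. In the second line of (\ref{angle1}) one may also use $I_-$ instead of $\check I_*$.
\end{cor}

\section{Procedure of averaging through the resonance}

\subsection{Reduction to a linear frequency}\label{red}

Let $\tau_*=0$ and write $a=\omega'_*$. As in the method of stationary phase, we pass to the Morse coordinate $s$, defined by $as^2/2=\int_0^\tau\omega(\tau_1)\,\dif\tau_1$. Explicitly,
$$
s=\tau\sqrt{q(\tau)},\qquad q(\tau)=\frac2a\int_0^1(1-r)\,\omega'(r\tau)\,\dif r .
$$
Here $q\in C^3$ and $q(0)=1$. Since $\omega$ has the sign of $a\tau$, we have $q>0$, and the identity $ass'=\omega$ gives $s'>0$. So $\tau\mapsto s$ is a $C^3$ diffeomorphism, and $\lambda=\dif\tau/\dif s$ is a $C^2$ function equal to $1$ at the resonance.

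In the slow time $s$ the system again has the form (\ref{motion}), with the frequency $\lambda\omega=as$ and the perturbation $\lambda H_1$. No term in the formulas of Section 2 changes. Indeed, the functions $u_1$, $v_1$ and the forms $\omega\,\dif\tau$, $\bH\,\dif\tau$, $\RR_2\,\dif\tau$ are invariant. The quantities $\omega'_*$, $A$, $B$, $Q(\cdot,\tau_*)$ are preserved because $\lambda(0)=1$, and the principal value is preserved because $s=\tau+O(\tau^2)$. From now on we therefore assume that
$$
\omega(\tau)=a\tau .
$$
We use only the following smoothness, which survives multiplication by $\lambda$: the function $H_1$ and its derivatives in $I,\ph$ of order at most two are of class $C^2$.

Finally, multiply $H_1$ by a smooth function of $I$ that has compact support in $D_I$ and equals $1$ near the chosen compact set. Then the solution exists on $[\tau_-,\tau_+]$, and all the derivatives just mentioned are bounded on $\R^2\times[\tau_-,\tau_+]$. Estimate (\ref{IJ}) below shows that $I$ varies by $O(\sqrt\eps)$. Hence for small $\eps$ the cut-off changes neither the solution nor the formulas.

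\subsection{One system for both sides of the resonance}

We follow the solution from the resonance to $\tau_+$ or to $\tau_-$. With the corresponding sign, put
$$
\mu=\pm\sqrt\eps,\qquad \theta=\tau/\mu,\qquad T=\tau_\pm/\mu .
$$
In both cases $\theta$ increases from $0$ to $T$, and the point $x=(I,\ph,\tau)$ starts from $x_*=(I_*,\ph_*,0)$. We consider functions $g(x,\theta)$, $\theta\ge0$, in which $\tau$ and $\theta$ are independent arguments. By (\ref{motion}), the derivative of $g$ along the solution is
\begin{equation}\label{LX}
\frac{\dif g}{\dif\theta}=Lg+\mu Xg,\qquad L=\p_\theta+a\theta\,\p_\ph,\qquad X=\p_\tau+(\p_IH_1)\,\p_\ph-(\p_\ph H_1)\,\p_I .
\end{equation}
The operator $L$ differentiates in $\theta$ at fixed $I$, $\tau$ and $\ph-a\theta^2/2$. Hence $LKg=g$ for the tail integral
$$
(Kg)(x,\theta)=-\int_\theta^{\infty}g\big(I,\ph+\tfrac a2(\sigma^2-\theta^2),\tau,\sigma\big)\,\dif\sigma .
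$$
Its convergence, in all cases that we need, is shown in Lemma \ref{tail}. Note that \emph{$L$, $X$, $K$ and $x_*$ do not depend on the sign of $\mu$.}

Introduce the corrected variables
$$
J=I+\mu U,\qquad \psi=\ph+\mu V,\qquad\text{where}\quad U=K\p_\ph H_1,\quad V=-K\p_I\tH .
$$
By (\ref{LX}) they satisfy the exact equations
\begin{equation}\label{exact}
\frac{\dif J}{\dif\theta}=\mu^2XU,\qquad \frac{\dif\psi}{\dif\theta}=a\theta+\mu\,\p_I\bH(I,\tau)+\mu^2XV .
\end{equation}
The integrands of $A$ and $B$ are even in $\theta$, so the initial values are
\begin{equation}\label{init}
J(0)=I_*-\tfrac12\mu A_*,\qquad \psi(0)=\ph_*+\tfrac12\mu B_* .
\end{equation}

We will need two averages. If $f(x)$ is a $C^2$ function with $\langle f\rangle=0$, then integration by parts in $\ph$ gives
$\langle Xf\rangle=\langle\p_I\tH\,\p_\ph f+\tH\,\p_I\p_\ph f\rangle=\p_I\langle\tH\,\p_\ph f\rangle$. In particular,
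\begin{equation}\label{means}
\big\langle X\tH\big\rangle=0,\qquad \big\langle X\,\widehat{\p_I\tH}\big\rangle=\tfrac12\,\p_I^2Q .
\end{equation}

\section{Proofs of the theorems}

It remains to integrate (\ref{exact}) over $[0,T]$. Put
$$
w(\theta)=\frac1{1+\theta},\qquad \rho(\theta)=\begin{cases}0,&0\le\theta<1,\\ 1/\theta,&\theta\ge1.\end{cases}
$$
Then $w(T)=O(\mu)$, and $\mu=O(w)$ on $[0,T]$. Expressions inside $O(\cdot)$ are taken in absolute value.

The symbol $O_k(w^n)$ stands for a function of $(x,\theta)$, independent of $\mu$, whose $x$-derivatives of orders $0,\dots,k$ are bounded by ${\rm const}\cdot w^n$ and are continuous except for a possible jump at $\theta=1$. We write $f\in Z^k$ if $f(x)$ is $2\pi$-periodic in $\ph$, has zero mean, and has bounded continuous derivatives of orders $0,\dots,k$. In this case $\hat f\in Z^k$ too.

\subsection{Principal lemmas}

\begin{lem}\label{tail}
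Let $f\in Z^k$.

{\rm(a)} $Kf=\rho\hat f/a+O_k(w^3)$.

{\rm(b)} If $g=\rho f+O_k(w^3)$, then $Kg=O_k(w^2)$.
\end{lem}

\begin{proof}
For $\theta<1$ only boundedness is claimed, and the integral over $[\theta,1]$ is bounded together with its $x$-derivatives. So let $\theta\ge1$. Differentiation under the integral sign shows that $K$ maps $O_k(w^{n+1})$ to $O_k(w^n)$ for $n\ge1$. Under the integral we have $f\,\dif\sigma=\dif\hat f/(a\sigma)$, so for $p=0,1,2$ integration by parts gives
\begin{equation}\label{parts}
K(\theta^{-p}f)=\frac{\hat f}{a\theta^{p+1}}+\frac{p+1}a\,K(\theta^{-p-2}\hat f)=O_k(w^{p+1}).
\end{equation}
The case $p=1$ gives (b). For (a), take $p=0$ and estimate $K(\theta^{-2}\hat f)$ by the case $p=2$.
\end{proof}

\begin{lem}\label{aver}
Let $g=\rho f+O_1(w^3)$ with $f\in Z^1$. Then along the solution, for $0\le\theta\le T$,
$$
\int_\theta^Tg(x(\sigma),\sigma)\,\dif\sigma=-(Kg)(x(\theta),\theta)+O\big(\mu w(\theta)\big)=O\big(w^2(\theta)\big).
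$$
\end{lem}

\begin{proof}
The function $G=Kg$ is continuous. By Lemma \ref{tail}(b), both $G$ and $XG$ are $O(w^2)$. By (\ref{LX}), $g=\dif G/\dif\theta-\mu XG$ for $\theta\ne1$. Integrate this identity from $\theta$ to $T$. The value of $G$ at $T$ is $O(\mu^2)=O(\mu w(\theta))$, and the integral of $\mu XG$ is $O(\mu w(\theta))$ as well.
\end{proof}

Lemma \ref{tail}(a) gives
\begin{equation}\label{UV}
U=\frac\rho a\,\tH+O_2(w^3),\qquad V=-\frac\rho a\,\widehat{\p_I\tH}+O_2(w^3).
\end{equation}
Since $\mu\rho(T)/a=\eps/\omega(\tau_\pm)$, the final values of the corrected variables are
\begin{equation}\label{final}
J(T)=J_\pm+O(\mu^4),\qquad \psi(T)=\psi_\pm+O(\mu^4).
\end{equation}

\subsection{Proof of formulas for action variable}

By (\ref{exact}) and (\ref{final}),
$$
J_\pm=J(\theta)+\mu^2\int_\theta^TXU\,\dif\sigma+O(\mu^4).
$$
By (\ref{UV}), $XU=\rho X\tH/a+O_1(w^3)$, and $X\tH\in Z^1$ by (\ref{means}). So Lemma \ref{aver} applies to $XU$. For every $\theta\in[0,T]$ it gives
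\begin{equation}\label{IJ}
J_\pm-I=\mu U+O(\mu^2w^2)=O(\mu w).
\end{equation}
For $\theta=0$, together with (\ref{init}), it gives
\begin{equation}\label{oneJ}
J_\pm=I_*-\tfrac12\mu A_*+\eps c_1+O(\eps^{3/2}),\qquad c_1=-(KXU)(x_*,0).
\end{equation}
The number $c_1$ is bounded, which proves (\ref{action2}). It is the same for $\mu=\sqrt\eps$ and for $\mu=-\sqrt\eps$, so the difference of the two formulas (\ref{oneJ}) is (\ref{action1}). \qed

\subsection{Proof of formulas for angle variable}

Put $m(I,\tau)=-\p_I^2Q/(2a)$. Then $m\in C^2$ and $\p_I\RR_2=m/\tau$. By (\ref{UV}),
$$
g:=XV-U\,\p_I^2\bH-\rho m=-\frac\rho a\Big(X\,\widehat{\p_I\tH}-\tfrac12\p_I^2Q+\tH\,\p_I^2\bH\Big)+O_1(w^3).
$$
The expression in parentheses belongs to $Z^1$ by (\ref{means}), so Lemma \ref{aver} applies to $g$. By (\ref{IJ}) and Taylor's formula,
\begin{align*}
\p_I\bH(I,\tau)&=\p_I\bH(J_\pm,\tau)-\mu U\,\p_I^2\bH(I,\tau)+O(\mu^2w^2),\\
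\rho\,m(I,\tau)&=\rho\,m(J_\pm,\tau)+O(\mu w^2).
\end{align*}
Thus the second equation in (\ref{exact}) becomes
$$
\frac{\dif\psi}{\dif\theta}=a\theta+\mu\,\p_I\bH(J_\pm,\tau)+\mu^2\rho\,m(J_\pm,\tau)+\mu^2g+O(\mu^3w^2).
$$
Integrate it over $[0,T]$, using (\ref{init}), (\ref{final}), Lemma \ref{aver} and $\tau=\mu\theta$:
\begin{equation}\label{onepsi}
\psi_\pm=\ph_*+\int_0^{\tau_\pm}\Big(\frac{\omega(\tau)}\eps+\p_I\bH(J_\pm,\tau)\Big)\dif\tau+\tfrac12\mu B_*+\eps M_\pm+\eps c_2+O(\eps^{3/2}),
\end{equation}
where
$$
M_\pm=\int_\mu^{\tau_\pm}m(J_\pm,\tau)\,\frac{\dif\tau}\tau,\qquad c_2=-(Kg)(x_*,0).
$$
Like $c_1$, the number $c_2$ is bounded and does not depend on the sign of $\mu$.

In the integral $M_\pm$ we have $|\tau|\ge|\mu|$, so (\ref{oneJ}) gives
\begin{equation}\label{mexp}
m(J_\pm,\tau)=m(I_*,\tau)-\tfrac12\mu A_*\,\p_Im(I_*,0)+O(\mu\tau)=m(I_*,0)+O(\tau).
\end{equation}
Also $\int_\mu^{\tau_\pm}\dif\tau/\tau=-\frac12\ln\eps+O(1)$. The second expression in (\ref{mexp}) therefore yields
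$$
M_\pm=\frac{\ln\eps}{4a}\,\p_I^2Q(I_*,0)+O(1).
$$
Since $\psi_\pm=\ph_\pm+O(\eps)$, solving (\ref{onepsi}) for $\ph_*$ gives (\ref{angle2}). The first expression in (\ref{mexp}) yields
$$
M_+-M_-=\bigg(\int_{\tau_-}^{-\sqrt\eps}+\int_{\sqrt\eps}^{\tau_+}\bigg)\p_I\RR_2(I_*,\tau)\,\dif\tau-\frac{\sqrt\eps\ln\eps}{4a}\,\p_I^3Q(I_*,0)\,A_*+O(\sqrt\eps).
$$
The sum of the two integrals differs from the principal value by
$$
\int_{-\sqrt\eps}^{\sqrt\eps}\frac{m(I_*,\tau)-m(I_*,0)}\tau\,\dif\tau=O(\sqrt\eps).
$$
Now subtract the two formulas (\ref{onepsi}). The terms $\ph_*$ and $\eps c_2$ cancel, and we obtain (\ref{angle1}). This completes the proof of Theorems \ref{thm1} and \ref{thm2}. \qed

\subsection{Proof of the corollary}

The functions $A$ and $B$ are bounded and Lipschitz by Lemma \ref{tail}(a). Since $m\in C^2$, the principal value in (\ref{angle1}) and $\p_I^3Q(I_*,\tau_*)$ are Lipschitz in $I_*$. By Theorem \ref{thm2}, the differences $I_\pm-I_*$, $\ph^0(\tau_*)-\ph_*$ and $\ph^0(\tau_+)-\ph_+$ are $O(\sqrt\eps)$. Inserting this and $J_-=I_-+O(\eps)$ into (\ref{angle2}) gives $\check\ph_*=\ph_*+O(\eps)$. Then (\ref{action2}) gives $\check I_*=I_*+O(\eps)$, and (\ref{action1}) gives $\check J_+=J_++O(\eps^{3/2})$. Hence each replacement in Corollary \ref{cor1} changes (\ref{action1}) and (\ref{angle1}) by $O(\eps^{3/2})$. \qed

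\section{Verification on an example}\label{ver}

The following informal check of the two corrections made in Section 2 is not part of the proof. Take $\omega=\tau$ and $H_1=I\sin\ph$, so that $Q=I^2/2$ and $\dif\ph/\dif t=\omega+\eps\sin\ph$. For a frozen $\omega>\eps$ the mean rate of rotation of $\ph$ is exactly
$$
\sqrt{\omega^2-\eps^2}=\omega-\frac{\eps^2}{2\omega}+O\Big(\frac{\eps^4}{\omega^3}\Big).
$$
The second term equals $\eps^2\p_I\RR_2$ for our $\RR_2$, whereas the misprinted definition would give zero. Between $\tau=\sqrt\eps$ and $\tau=\tau_+$ this term contributes
$$
-\frac\eps2\int_{\sqrt\eps}^{\tau_+}\frac{\dif\tau}\tau=\frac{\eps\ln\eps}4+O(\eps)
$$
to $\ph_+-\ph_*$. So $\ph_*-\ph_+$ contains $-\frac14\eps\ln\eps$, in agreement with (\ref{angle2}).

In the numerical example of \cite{NS}, the term $\frac18\eps\ln\eps$ in $\check\ph_*$ should accordingly change sign. This moves the predicted values of $I_+$ and $\ph_+$ only by $O(\eps^{3/2}\ln\eps)$. We have not repeated those computations.

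\end{document}
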